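# Robbins' constant exceeds 2.21, and the least average rank of a selected set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robbins' problem asks for the least expected rank of one item chosen online from $n$ i.i.d. observations with known distribution. The best bounds on the limiting value $v$ have been $1.908\le v<2.327$ since the 1990s. We prove $v\ge 239/108>2.212$ by constructing an explicit subsolution of the infinite-dimensional Bellman equation. The proof needs no computer. We also determine the least expected average rank of $k$ selected items up to $o(1)$ as $k\to\infty$, and give an exact test for the average rank attainable with no horizon.

## 1. Introduction

Items with independent uniform scores $U_1,U_2,\dots$ arrive one at a time, and each must be kept or rejected on arrival. The smallest score has rank 1. Krieger, Pollak and Samuel-Cahn [1] ask what a good selection policy is, and measure quality by the average rank of the items kept. They, and later Janson [2], analyse particular families of policies. We ask how small the average rank can be under *any* policy. Policies may use the scores, so our lower bounds also apply to policies that see only ranks.

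### One item

For one item this is Robbins' problem, posed in 1990 and surveyed in [3]. Let $R_i$ be the rank of $U_i$ among $U_1,\dots,U_n$, and put
$$v_n=\min_\tau \mathbb E R_\tau,$$
where $\tau\le n$ ranges over stopping times. The following is known.

* If only relative ranks are observed, the limiting optimum is $3.869\ldots$ [4].
* With full information, $v_n$ increases to a limit $v$. Bruss and Ferguson [5] obtained $v\ge1.908$ by computing truncated problems. Assaf and Samuel-Cahn [6] proved $v>1.85$ analytically.
* Memoryless threshold rules give $v<2.327$ [5, 6]. Meier and Sögner [7] report a slight improvement.
* The optimal rule depends on the entire history [8], even in the Poisson limit [9].

The 2026 papers [10, 11] still record $1.908$ as the best lower bound.

**Theorem 1.** $v\ge \dfrac{239}{108}=2.2129\ldots$

This closes more than 70% of the gap. It shows that the best memoryless rule is asymptotically within 5.2% of the optimum. It also shows that $v>2$, which the earlier bounds left undecided. The number 2 is the limit of $\min_\tau \mathbb E[nU_\tau]$ in Moser's problem [13], so minimizing the rank is strictly more costly than minimizing the scaled score. The exact value of $v$ remains open.

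### Many items

Two shorter results treat larger sets. Let $v_{n,k}$ be the least expected average rank when exactly $k$ of $n$ items are chosen. Ajtai, Megiddo and Waarts [14] give a rank-based rule achieving $k/2+O(\sqrt k\log k)$. Define $d_0=0$ and $d_k=1+\sqrt{1+d_{k-1}^2}$.

**Theorem 2.** There is an absolute constant $C$ such that, for $k\ge2$,
$$\limsup_{n\to\infty}\Big|v_{n,k}-\frac{d_k^2}{2k}\Big|\le Ck^{-1/4}(\log k)^{3/4}.$$
The rule minimizing the expected sum of scores attains this accuracy. Moreover $d_k^2/(2k)=\frac k2+\frac12\log k+\gamma+o(1)$ for a constant $\gamma$.

In the setting of [1] there is no horizon and the first item is always kept. Let $\bar R_n$ be the average rank, among the first $n$ items, of those kept so far.

**Theorem 3.** Every policy satisfies $\sum_n\bar R_n^{-2}<\infty$ almost surely. Conversely, let $f\ge1$ be nondecreasing with $\sum_n f(n)^{-2}<\infty$. Keep item $i$ exactly when its relative rank is at most $\lceil i/f(i)\rceil$. Then $\bar R_n=O(f(n))$ almost surely.

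Thus $O(\sqrt{n\log n}\,\log\log n)$ is attainable and $O(\sqrt{n\log n})$ is not. The best percentile rule of [1], the median rule, has order $\sqrt n\log n$.

### Method

To prove Theorem 1, we assign to each history the value of a deterministic control problem. Past observations enter this problem exactly, and future observations are represented by a quadratic cost. Strong convexity limits what can be gained by re-optimizing after a new observation. The key estimate, Lemma 7, bounds that gain for *every* history, in a form that the quadratic cost can absorb.

The Poisson embedding and its self-similar coordinates are taken from [9, 12, 15]. Using a repeatedly re-solved simpler problem as a benchmark is familiar in online allocation; see for example [16].

## 2. Histories and schedules

Consider a unit Poisson process of points $(t,x)\in[0,1)\times(0,\infty)$, where $t$ is time and $x$ is score. The coordinates
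$$u=-\log(1-t),\qquad y=(1-t)x$$
turn it into a unit Poisson process on the quadrant. Suppose $h(y)$ counts the earlier points whose scores, multiplied by the current $1-t$, lie below $y$. Accepting a point with coordinate $y$ then gives conditional expected rank $1+y+h(y)$.

A *history* is any nondecreasing $h:[0,\infty)\to[0,\infty)$ with $h(y)=O(1+y)$. Write
$$h\oplus y=h+\mathbf 1_{(y,\infty)},\qquad h^s(y)=h(ye^{-s}).$$

**Proposition 4.** There is a measurable functional $V$ on histories, nondecreasing in $h$, with the following properties.

1. $V(0)\ge131/108$.
2. If $h=\sum_i\mathbf 1_{(y_i,\infty)}$, then $V(h)\le\frac{67}{54}+\sum_i\varphi(y_i)$, for a fixed integrable function $0\le\varphi\le1$.
3. Put
$$D(h)=\liminf_{s\downarrow0,\ s\in\mathbb Q}\frac{V(h)-V(h^s)}s,\qquad \psi(h,y)=\min\{y+h(y),\,V(h\oplus y)\}-V(h).$$
Then every history satisfies
$$D(h)+\int_0^\infty\psi(h,y)\,dy\ge0.\tag{1}$$

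We prove this in Sections 2–5 and deduce Theorem 1 in Section 6.

A *schedule* is a locally bounded measurable function $z:[0,\infty)\to[0,\infty)$. It represents the rule that accepts the first point with $y<z(u)$. Throughout,
$$q=e^{u/2},\qquad\delta=z-2,\qquad S(u)=e^{-\int_0^uz},\qquad \langle F\rangle_u=\int_u^\infty\frac{S(r)}{S(u)}F(r)\,dr,$$
and $\langle F\rangle=\langle F\rangle_0$. Primes denote time derivatives.

Call $z$ *admissible* if $\langle q^2(1+z^2)\rangle<\infty$. Then $S(T)e^T\to0$ along a sequence $T\to\infty$. Integration by parts therefore gives
$$\langle zF-F'\rangle_u=F(u)\tag{2}$$
for locally absolutely continuous $F$ with $F=O(e^u)$ and $F'=O(e^u(1+z))$.

For an admissible schedule define, with $r$ as the integration variable,
$$p(u,\eta)=\langle(z-\eta e^{u-r})_+\rangle_u,\qquad \theta(u)=\langle e^{u-r}\rangle_u\in(0,1],$$
$$m(u)=\int_0^\infty p(u,\eta)\,d\eta=\tfrac12\langle e^{r-u}z^2\rangle_u.$$
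The function $p(u,\cdot)$ is the tail of the accepted score, measured in the scale of time $u$. It is convex and nonincreasing, with $p(u,0)=1$. The corresponding density is at most $\theta(u)$.

Applying (2) to $e^{-r}$ and $e^r$ gives
$$\varepsilon:=3\theta-1=-\langle e^{u-r}\delta\rangle_u,\qquad \mu:=m-2=\tfrac12\langle e^{r-u}\delta^2\rangle_u\ge0.\tag{3}$$
Also $\theta'=(z+1)\theta-1$.

Call $z$ *monotone* if $e^uz(u)$ is nondecreasing. In that case
$$p(u,\eta)=1-\theta(u)\eta\qquad(0\le\eta\le z(u)).\tag{4}$$
Hence $\theta z\le1$, and $e^{-u}\theta(u)$ is nonincreasing.

## 3. The functional $V$

Set
$$A=\frac{3q^2+12q-5+8q^{-2}}{18},\qquad B=\frac{25q-48+46q^{-2}}{54},$$
$$\kappa=\frac{4q-4+3q^{-5}}{108},\qquad a=\frac{64}{75}q.$$
Then $A(0)=1$ and
$$A'=\frac{3q^2+6q-8q^{-2}}{18},\qquad B'=\frac{25q-92q^{-2}}{108}.\tag{5}$$
The functions $A$ and $B$ are chosen so that these derivatives match the coefficients arising in (16) below.

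**Lemma 5.** For $u\ge0$:

(a) $A\ge a$ and $0<A'\le A$;

(b) $\frac32A'+B-B'-\kappa>0$;

(c) $(B+\kappa)^2\le2A(2\kappa-\kappa')$.

*Proof.* Recall that $q\ge1$.

(a) We have
$$18(A-a)=1.2(q-1.4)^2+(1.8q^2+8q^{-2})-7.352>0,$$
because $1.8q^2+8q^{-2}\ge2\sqrt{14.4}>7.5$. Also $18A'\ge1$ and $18(A-A')=6q-5+16q^{-2}>0$.

(b) Multiplied by 108, the expression is $27q^2+75q-92+112q^{-2}-3q^{-5}>0$.

(c) Multiplied by $54^2$, the right side minus the left side is
$$6(3q^2+12q-5+8q^{-2})\big(3q-4+\tfrac{27}4q^{-5}\big)-\big(27q-50+46q^{-2}+\tfrac32q^{-5}\big)^2.$$
Multiplied further by $q^7$, this equals $P(q)+\frac12(q^4-q^2)+3-\frac94q^{-3}$, which is at least $P(q)$, where
$$P(q)=54q^{10}-585q^9+2322q^8-2380q^7-2340q^6+4408q^5+121q^4-1711q^3-52q^2+183.$$
Now
$$\begin{aligned}P(1+s)={}&s^7(54s^3-45s^2-513s+1616)+8216s^6+10318s^5\\&+3931s^4+125s^3+927s^2+438s+20.\end{aligned}$$
For $0\le s\le2$, the cubic in parentheses is at least $1616-180-1026>0$. For $s\ge2$ it is at least $63s^2-513s+1616$, whose discriminant is negative. ∎

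For a history $h$, define
$$c(u,z)=\tfrac12A(u)(z-2)^2+B(u)(z-2),\qquad H(u,z)=\int_0^zh(\zeta e^u)\,d\zeta,$$
$$b_h(u)=\inf_{z\text{ admissible}}\langle c+H\rangle_u,\qquad V(h)=\frac{67}{54}+b_h(0).$$
Clearly $V$ is nondecreasing in $h$. By Lemma 5(c),
$$c+z\kappa-\kappa'=\tfrac12A\delta^2+(B+\kappa)\delta+2\kappa-\kappa'\ge0.$$
So (2) shows that every admissible schedule satisfies
$$\langle c\rangle_u\ge-\kappa(u).\tag{6}$$
In particular $V(0)\ge\frac{67}{54}-\frac1{36}=\frac{131}{108}$, which is property 1.

The schedule $z\equiv2$ gives $b_h(u)\le C_he^u$. It also gives property 2, with $\varphi$ its tail function $p(0,\cdot)$.

The infimum defining $V$ can be restricted to rational step schedules that eventually equal 2: switch to 2 at a time $T$ with $S(T)e^T$ small, and approximate on $[0,T]$. This family is countable, so $V$ is measurable.

It remains to prove (1).

**Lemma 6.** The function $b=b_h$ is $C^1$ and satisfies
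$$b'(u)=\max_{\zeta\ge0}\{\zeta b(u)-c(u,\zeta)-H(u,\zeta)\}.\tag{7}$$
The maximizer $z(u)$ is a continuous, admissible and monotone schedule. It attains $b(u)$ for every $u$.

*Proof.* **The equation.** Let $\Phi(u,\beta)$ be the maximum in (7) with $\beta$ in place of $b(u)$. By strong concavity the maximizer is unique and continuous in $(u,\beta)$. The function $\Phi$ is nondecreasing and locally Lipschitz in $\beta$, and $\Phi\ge-c(u,0)$.

Solve $\beta'=\Phi(u,\beta)$ backwards from $\beta(T)=b(T)$. The lower bound on $\Phi$ bounds $\beta$ above, and then monotonicity bounds $\Phi$ above. So the solution exists on $[0,T]$.

Every schedule satisfies $(S\beta)'\ge-S(c+H)$, with equality for the maximizer. Concatenating with nearly optimal schedules after time $T$ shows that $\beta=b$ on $[0,T]$. This proves (7), and for the maximizer,
$$S(u)b(u)=\int_u^TS(c+H)\,dr+S(T)b(T).\tag{8}$$

**Admissibility.** We have $\int_0^TSe^r(z-1)\,dr=1-S(T)e^T$ and $b(T)\ge-\kappa(T)\ge-e^T/6$. Hence (8) gives
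$$\int_0^TS\,\big[c+\tfrac16e^r(z-1)\big]\,dr\le b(0)+\tfrac16 .$$
Since $A\ge q^2/6$, the bracket is at least $q^2(\delta^2+2\delta+2)/12-|B\delta|$. As $B=O(q)$, this exceeds a positive multiple of $q^2(1+z^2)$ for large $r$. So $z$ is admissible. Letting $T\to\infty$ in (8), along a sequence with $S(T)e^T\to0$, proves optimality.

**Monotonicity.** Fix $u$ and put $\ell=b-A\delta-B$, evaluated at $u$. The optimality conditions in (7) give $h(\zeta e^u)\le\ell$ for $\zeta<z$, and $h(\zeta e^u)\ge\ell$ for $\zeta>z$. Thus, with $I=\int_0^\infty(\ell-h(\zeta e^u))_+\,d\zeta$,
$$b'=\tfrac12A(z^2-4)+2B+I.$$

The quantity $\langle H\rangle_u$ is the mean of $h(\eta e^u)$ under the probability density $-\partial_\eta p(u,\eta)$. This density is at most 1, so $\langle H\rangle_u\ge\ell-I$. By (6), $b\ge-\kappa+\ell-I$. Equivalently,
$$I\ge-\kappa-A\delta-B.$$

Put $M(r,x)=b(r)-A(r)(xe^{-r}-2)-B(r)$. At $(r,x)=(u,e^uz(u))$,
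$$\begin{aligned}\partial_rM=b'-A'\delta+Az-B'&\ge\tfrac12Az^2-A'\delta+B-B'-\kappa\\&\ge\tfrac32A'+B-B'-\kappa>0.\end{aligned}$$
Here we used Lemma 5(a),(b) and $z^2/2-z+2\ge3/2$.

So $M$ increases in $r$ near this point. The function $M(r,x)-h(x)$ is positive for $x<e^rz(r)$ and negative for $x>e^rz(r)$. Hence the continuous function $e^rz(r)$ is nondecreasing near $u$. Since $u$ is arbitrary, $z$ is monotone. ∎

## 4. The gain from re-optimizing

Fix $h$ and its optimal schedule $z$. All brackets, and the functions $p,\theta,m,\varepsilon,\mu$, now refer to this schedule.

Inserting a point at $y$ raises the cost of $z$ by $p(0,y)$. The next lemma bounds how much of this can be recovered by changing the schedule.

**Lemma 7.** Let $g_y=p(0,y)-[V(h\oplus y)-V(h)]$. Then $g_y\ge0$, and
$$\int_0^\infty g_y\,dy\le\frac5{27}+\Big\langle\frac{20q^{-2}-25q}{108}\,\delta\Big\rangle+\Big\langle\frac{5q^2-2q}{12}\,\delta^2\Big\rangle.\tag{9}$$

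*Proof.* **Step 1: a differential inequality.** Fix $y$ and put
$$\eta(u)=ye^{-u},\qquad\Delta(u)=b_{h\oplus y}(u)-b_h(u),\qquad g(u)=p(u,\eta(u))-\Delta(u).$$
Thus $g(0)=g_y$.

Insertion adds $(\zeta-\eta)_+$ to $H(u,\zeta)$. Using $z$ in the new problem shows that $0\le\Delta\le p\le1$. Insertion raises the cost of every admissible schedule by at least $1-\eta$, so $\Delta\ge1-\eta$. Therefore $0\le g\le\eta$, and $g(u)\to0$ as $u\to\infty$.

The function maximized in (7) is strongly concave with modulus $A\ge a$. Subtracting the equations (7) for $h\oplus y$ and $h$ gives
$$\Delta'\le z\Delta-(z-\eta)_++J,$$
where
$$J=\max_{\zeta\ge0}\Big\{(\zeta-z)\Delta-(\zeta-\eta)_++(z-\eta)_+-\frac a2(\zeta-z)^2\Big\}.$$
Also $\frac d{du}p(u,\eta(u))=zp-(z-\eta)_+$. It follows that
$$g'\ge zg-J,\qquad\text{and hence}\qquad g_y\le\langle J\rangle.\tag{10}$$

If $\eta\ge z$, then
$$J\le\frac{\Delta^2}{2a}\le\frac{p(u,\eta)^2}{2a}.\tag{11}$$
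If $\eta<z$, the maximum is attained in $[\eta,z]$, so
$$J=\max_{0\le s\le z-\eta}\Big\{s(1-\Delta)-\frac{as^2}2\Big\}=\int_0^{z-\eta}(1-\Delta-as)_+\,ds.\tag{12}$$

**Step 2: points below the threshold.** Suppose $\eta<z$ at time $u$. By monotonicity this remains true at all later times.

By (4), $1-\Delta=\theta\eta+g$. Thus (12) gives $J\le(z-\eta)g+(\theta\eta)^2/(2a)$, and (10) gives
$$g'\ge\eta g-\frac{(\theta\eta)^2}{2a}.$$
The product $\theta\eta$ is nonincreasing in time, and $a(u+r)=a(u)e^{r/2}$. Integrating from $u$ to $\infty$, with $\theta,\eta,a$ now evaluated at $u$, we get
$$g(u)\le\frac{(\theta\eta)^2}{2a}\int_0^\infty e^{-\eta(1-e^{-r})}e^{-r/2}\,dr=\frac{\theta^2\eta}{2a}K(\eta),$$
where
$$K(\eta)=2\eta\int_0^1e^{-\eta(1-x^2)}\,dx=e^{-\eta}\sum_{j\ge1}\frac{2j}{2j-1}\frac{\eta^j}{j!}.$$

We claim that $K\le4/3$. The series gives
$$e^\eta\big(\tfrac43-K\big)\ge\tfrac23(2-\eta)+\frac{\eta^3}{45}+\frac{\eta^4}{126}.$$
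This is nonnegative for $\eta\le2$. For $\eta\ge2$, the last two terms sum to at least $\eta^3/27$, and $\eta^3/27\ge\eta-2$. The claim follows.

Consequently, for all $\eta<z$,
$$1-\Delta\le\beta\eta,\qquad\text{where }\ \beta=\theta\big(1+\tfrac23\omega\big),\quad\omega=\theta/a.$$
At fixed $u$, integrate (12) over $\eta$:
$$\int_0^zJ\,d\eta\le\int_0^z\!\!\int_0^{z-\eta}(\beta\eta-as)_+\,ds\,d\eta=\frac{\beta^2z^3}{6(a+\beta)}\le\frac{16}{15}\cdot\frac{\theta^2z^3}{6a}.\tag{13}$$
For the equality, the integrand is supported on a triangle of area $\beta z^2/(2(a+\beta))$, where it is linear with vertex values $0,\beta z,0$. The last inequality follows from
$$16\big(1+\omega+\tfrac23\omega^2\big)-15\big(1+\tfrac23\omega\big)^2=(1-2\omega)^2.$$

**Step 3: points above the threshold.** Write $p_0=p(u,z)$. Convexity of $p$ gives
$$\int_z^\infty p^2\,d\eta\le\frac23\,p_0\int_z^\infty p\,d\eta.\tag{14}$$
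Indeed, let $l(s)$ be the length of $\{\eta>z:p(u,\eta)>s\}$. It is convex on $(0,p_0]$ and vanishes at $p_0$, so $l(s)/(p_0-s)$ is nonincreasing. The mean of $s$ under the weight $l(s)$ is therefore at most its mean under the weight $p_0-s$, which is $p_0/3$. Since $\int p^2=2\int s\,l(s)\,ds$ and $\int p=\int l(s)\,ds$, this proves (14).

Put $x=\theta z\in[0,1]$. By (4), $p_0=1-x$ and $\int_z^\infty p\,d\eta=m-z+xz/2$. Combining (11), (13) and (14) gives $\int_0^\infty J\,d\eta\le\frac8{15a}W$, where
$$W=\frac{x^2z}3+\frac23(1-x)\Big(m-z+\frac{xz}2\Big)=\frac23(1-x)m+z\Big(x-\frac23\Big).$$
Since $dy=q^2\,d\eta$ and $8q^2/(15a)=5q/8$, inequality (10) yields
$$\int_0^\infty g_y\,dy\le\frac58\langle qW\rangle.\tag{15}$$

**Step 4: a quadratic bound.** Substitute $m=2+\mu$, $z=2+\delta$ and $\theta=(1+\varepsilon)/3$. Since $x\mu\ge0$,
$$W\le\frac49+\frac29\delta+\frac49\varepsilon+\frac13\delta^2+\frac23\mu+\frac89\varepsilon\delta+\frac13\varepsilon\delta^2 .$$

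To remove the mixed terms, put $Z=2\varepsilon\delta+(z+\frac52)\varepsilon^2$. We have $\varepsilon'=\delta+(z+1)\varepsilon$, so (2) with $F=q\varepsilon^2$ gives
$$\langle qZ\rangle=-\varepsilon(0)^2\le0.$$
We also have the pointwise bound
$$\frac89\varepsilon\delta+\frac13\varepsilon\delta^2-\frac Z3=\frac{\varepsilon\delta(2+3\delta)}9-\frac{(2\delta+9)\varepsilon^2}6\le\frac{\delta^2}{15}.$$
There are two cases.

* If $\delta\ge1$, then $\theta z\le1$ forces $\varepsilon\le0$, and the expression is nonpositive.
* If $-2\le\delta\le1$, its maximum over $\varepsilon$ is $\delta^2(2+3\delta)^2/(54(2\delta+9))$. The required inequality $(2+3\delta)^2\le\frac{18}5(2\delta+9)$ holds at both endpoints, and hence throughout by convexity.

Therefore
$$\langle qW\rangle\le\Big\langle q\Big(\frac49+\frac29\delta+\frac49\varepsilon+\frac25\delta^2+\frac23\mu\Big)\Big\rangle.$$
Using (2) with $F=q$, and then (3) with Fubini's theorem,
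$$\langle q\rangle=\tfrac23\big(1-\langle q\delta\rangle\big),\qquad\langle q\varepsilon\rangle=-\tfrac23\langle(q-q^{-2})\delta\rangle,\qquad\langle q\mu\rangle=\langle(q^2-q)\delta^2\rangle.$$
Thus
$$\langle qW\rangle\le\frac8{27}+\frac1{27}\langle(8q^{-2}-10q)\delta\rangle+\Big\langle\Big(\frac23q^2-\frac4{15}q\Big)\delta^2\Big\rangle.$$
Together with (15), this is (9). ∎

## 5. The Bellman inequality

We now prove (1). Write $z_0,\theta_0,m_0$ for the values at time 0, and fix any $\zeta\ge0$.

**Insertions.** By (4), $p(0,y)\le1-\theta_0\min(y,z_0)$. Since $\theta_0\le1$,
$$\begin{aligned}\int_\zeta^\infty p(0,y)\,dy&\ge m_0-\zeta+\frac{\theta_0\zeta^2}2-\frac{(\zeta-z_0)^2}2\\&\ge m_0-\frac\zeta3-\frac2{9\theta_0}-\frac{(\zeta-z_0)^2}2.\end{aligned}$$
The second step uses $(\theta_0\zeta-\frac23)^2\ge0$.

By (2), $\langle q^{-2}(1+z)\rangle=1$. Cauchy–Schwarz then gives
$$\frac1{\theta_0}\le\langle q^{-2}(1+z)^2\rangle=3+\langle q^{-2}(3\delta+\delta^2)\rangle.$$
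Insert this bound and $m_0=2+\frac12\langle q^2\delta^2\rangle$, and subtract (9). By (5), the result is
$$\int_\zeta^\infty[V(h\oplus y)-V(h)]\,dy\ge\frac{31}{27}-\frac\zeta3-\frac{(\zeta-z_0)^2}2+\Big\langle\frac12A'\delta^2+B'\delta\Big\rangle.\tag{16}$$

**Drift.** For the history $h^s$, use the schedule equal to $z_0$ on $[0,s)$ and to $z(u-s)$ afterwards. This gives
$$b_{h^s}(0)\le s\,[c(0,z_0)+H(0,z_0)]+e^{-sz_0}\big\langle c(r+s,z(r))+H(r,z(r))\big\rangle+o(s).$$
Admissibility allows differentiation in $s$ under the bracket. Using (7), we obtain
$$D(h)\ge b_h'(0)-\Big\langle\frac12A'\delta^2+B'\delta\Big\rangle.\tag{17}$$

**Stopping.** Direct substitution gives $c(0,\zeta)+\frac{67}{54}\zeta=\frac12\zeta^2-\frac13\zeta+\frac{31}{27}$. Strong concavity in (7), with $A(0)=1$, therefore yields
$$b_h'(0)\ge\int_0^\zeta[V(h)-y-h(y)]\,dy+\frac\zeta3-\frac{31}{27}+\frac{(\zeta-z_0)^2}2.\tag{18}$$

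Adding (16), (17) and (18), we find that for every $\zeta\ge0$,
$$D(h)+\int_0^\zeta[y+h(y)-V(h)]\,dy+\int_\zeta^\infty[V(h\oplus y)-V(h)]\,dy\ge0.$$
The function $y+h(y)$ increases to infinity, while $V(h\oplus y)$ is nonincreasing in $y$. Taking $\zeta$ at their crossing gives (1). This completes the proof of Proposition 4. ∎

## 6. Proof of Theorem 1

### A comparison of scores and ranks

Let $\Gamma_j$ be the partial sums of independent standard exponentials. The uniform order statistics can be represented as $U_{(j)}=\Gamma_j/\Gamma_{n+1}$, with $\Gamma_{n+1}$ independent of these ratios. Put $U_{(0)}=0$. For convex $\Psi$ and $i<j$, Jensen's inequality gives
$$\mathbb E\,\Psi\big((n+1)(U_{(j)}-U_{(i)})\big)\le\mathbb E\,\Psi(\Gamma_{j-i}).\tag{19}$$
In particular, $\xi_n=\sum_{j\le n}((n+1)U_{(j)}-2j)_+$ satisfies
$$\sup_n\|\xi_n\|_2\le\sum_j\|(\Gamma_j-2j)_+\|_2<\infty.$$
For any set of items,
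$$(n+1)\cdot(\text{sum of scores})\le2\cdot(\text{sum of ranks})+\xi_n.\tag{20}$$
Since $v_n$ is bounded, an optimal rule $\tau$ has $n\,\mathbb EU_\tau\le C_0$ for a constant $C_0$. This last fact is due to Gnedin and Iksanov [17].

### A bound in the Poisson model

Let $N_u(y)$ count the Poisson points with $t\le1-e^{-u}$ and $x<ye^u$. Define $N_{u-}$ in the same way with $t<1-e^{-u}$. Almost surely all of these are histories.

Fix $T<\infty$. The points of $N_T$ form a Poisson process of intensity $e^T-1$, so property 2 gives $\mathbb E\,V(N_T)^2<\infty$.

Let $\sigma$ be a stopping time which, on $\{\sigma\le T\}$, is the arrival time of a point $(\sigma,y_\sigma)$. Put
$$\Lambda=\begin{cases}y_\sigma+N_{\sigma-}(y_\sigma),&\sigma\le T,\\ V(N_T),&\sigma>T.\end{cases}$$
We claim that
$$\mathbb E\Lambda\ge V(0).\tag{21}$$

The function $u\mapsto V(N_u)$ is nondecreasing. Since $N_{u-s}\le(N_u)^s$, its derivative is at least $D(N_u)$ almost everywhere. At an arrival $(u,y)$, its jump from the left is at least $V(N_{u-}\oplus y)-V(N_{u-})$.

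The increase of a monotone function is at least the integral of its derivative plus the sum of its jumps. By the definition of $\psi$, we therefore have, pathwise,
$$\Lambda\ge V(0)+\int_0^{\sigma\wedge T}D(N_u)\,du+\sum_{(u,y):\,u\le\sigma\wedge T}\psi(N_{u-},y).$$
Here $D\ge0$, and the negative part of $\psi$ satisfies $\int\psi(h,y)_-\,dy\le V(h)^2$. So we may take expectations and apply the Poisson compensation formula. Inequality (1) then gives (21).

### Return to $n$ observations

Put $t_0=1-e^{-T}$ and $\lambda=(n+n^{2/3})/t_0$. Extend the Poisson process to all $t\ge0$, and list the points with $x<\lambda$ in order of arrival as $(t_i,\lambda U_i)$. The $U_i$ are independent uniforms. They are independent of the arrival times, and $\lambda t_i$ has the law of $\Gamma_i$.

Apply an optimal rule $\tau$ to $U_1,\dots,U_n$. Let $\sigma=-\log(1-t_\tau)$ if $t_\tau<1$, and $\sigma=\infty$ otherwise. On $\{\sigma\le T\}$,
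$$\Lambda=\#\{i<\tau:U_i<U_\tau\}+(\lambda-\lambda t_\tau)U_\tau .$$
On the other hand,
$$v_n-1=\mathbb E\big[\#\{i<\tau:U_i<U_\tau\}+(n-\tau)U_\tau\big].$$
For $i\le n$ we have $\mathbb E(\lambda-\Gamma_i)_+\le\lambda-i+\sqrt n$. Using independence, and Cauchy–Schwarz on $\{\sigma>T\}$,
$$\mathbb E\Lambda\le v_n-1+C_0\,\frac{\lambda-n+\sqrt n}{n}+\|V(N_T)\|_2\;\mathbb P(\Gamma_n>n+n^{2/3})^{1/2}.$$
Let $n\to\infty$ and use (21):
$$\frac{131}{108}\le V(0)\le v-1+C_0\,(t_0^{-1}-1).$$
Letting $T\to\infty$ gives $v\ge239/108$. ∎

## 7. Proof of Theorem 2

**Minimizing scores.** By the theorem of Derman, Lieberman and Ross [18], the least expected sum of $k$ scores chosen online from $n$ is $\sum_{j\le k}\alpha_{n,j}$. Here $\alpha_{n,j}$ is nondecreasing in $j$, with $\alpha_{n,0}=0$, $\alpha_{n,n+1}=1$ and
$$\alpha_{n+1,j}=\alpha_{n,j}-\tfrac12(\alpha_{n,j}^2-\alpha_{n,j-1}^2).$$

We show by induction on $j$ that $x_n=n\alpha_{n,j}$ tends to $d_j$. We have $x_n\ge n\,\mathbb EU_{(1)}\ge\frac12$, and the induction hypothesis gives
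$$x_{n+1}-x_n=\frac1n\Big[x_n-\frac{n+1}{2n}\big(x_n^2-d_{j-1}^2+o(1)\big)\Big].$$
The bracket is bounded above. Outside any neighbourhood of $d_j$, it is eventually bounded away from zero and has the sign of $d_j-x_n$. So $x_n$ is bounded, its steps tend to zero, and $x_n\to d_j$ because $\sum1/n=\infty$.

Since $d_j=\frac12(d_j^2-d_{j-1}^2)$, we get $\sum_{j\le k}d_j=d_k^2/2$.

The recursion for $d_k$ gives $d_k\ge k$ and $d_k-d_{k-1}=1+1/(2d_{k-1})+O(k^{-3})$. Hence first $d_k=k+O(\log k)$, and then $d_k=k+\frac12\log k+\gamma+o(1)$. This yields the stated expansion of $d_k^2/(2k)$.

**From scores to ranks.** Let $I$ be the set of ranks selected by any rule, and put
$$X=\sum_{j\in I}j-\frac{k(k+1)}2,\qquad X'=(n+1)\Big(\sum_{j\in I}U_{(j)}-\sum_{j\le k}U_{(j)}\Big).$$
Minimizing $\mathbb EX'$ is the same as minimizing the expected sum of scores. Therefore
$$\lim_{n\to\infty}\min\mathbb EX'=\frac{d_k^2}2-\frac{k(k+1)}2=O(k\log k).$$

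Since $|I|=k$, the variables $X$ and $X'$ are the sums over $j\in I\,\triangle\,\{1,\dots,k\}$ of $|j-k|$ and $(n+1)|U_{(j)}-U_{(k)}|$ respectively. For $0<\rho\le\frac12$, inequality (19) gives
$$\mathbb E|X-X'|\le\rho\,\mathbb EX+2\sum_{i\ge1}\mathbb E\big(|\Gamma_i-i|-\rho i\big)_+ .$$
By the second and sixth central moments of $\Gamma_i$, the $i$th term is at most $\min(\sqrt i,\,C\rho^{-5}i^{-2})$. The sum is therefore $O(\rho^{-3})$, and every rule satisfies
$$\frac{\mathbb EX'-C\rho^{-3}}{1+\rho}\le\mathbb EX\le\frac{\mathbb EX'+C\rho^{-3}}{1-\rho}.$$
Take $\rho=\frac12(k\log k)^{-1/4}$. Apply the lower bound to all rules and the upper bound to the score-minimizing rule. Let $n\to\infty$ and divide by $k$. ∎

## 8. Proof of Theorem 3

Let $s_i$ indicate that item $i$ is kept. Put $L_n=\sum_{i\le n}s_i$ and $Q_n=L_n\bar R_n$.

**Necessity.** Put
$$\pi_i=\mathbb E[s_i\mid U_1,\dots,U_{i-1}],\qquad Y_n=\sum_{i\le n}s_iU_i\ge U_1>0.$$
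An acceptance set of measure $\pi_i$ has first moment at least $\pi_i^2/2$. So $\mathbb E[s_iU_i\mid U_1,\dots,U_{i-1}]\ge\pi_i^2/2$.

We use the conditional Borel–Cantelli theorem [19]: for adapted $[0,1]$-valued variables, the partial sums and the partial sums of the conditional means almost surely either both converge or have ratio tending to 1. With $C$ denoting finite random constants, it gives
$$L_n\le C\sum_{i\le n}\pi_i,\qquad\sum_{i\le n}\pi_i^2\le CY_n.$$

Since $\sup_n\mathbb E\xi_n^2<\infty$, we have $\xi_n=o(n)$ almost surely. Hence (20) gives $nY_n\le3Q_n$ for large $n$.

Put $\bar\pi_n=n^{-1}\sum_{i\le n}\pi_i$ and $T_n=\sum_{i\le n}\bar\pi_i^2$, so that $T_1=1$. Hardy's inequality gives $T_n\le4\sum_{i\le n}\pi_i^2\le CY_n$. Thus, for large $n$,
$$\bar R_n^{-2}=\frac{L_n^2}{Q_n^2}\le C\,\frac{\bar\pi_n^2}{T_n^2}\le C\Big(\frac1{T_{n-1}}-\frac1{T_n}\Big),$$
which is summable.

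**Sufficiency.** Put $r_i=\lceil i/f(i)\rceil$. The relative ranks are independent and uniform, and $\sum_i r_i/i=\infty$. So almost surely
$$L_n\sim\sum_{i\le n}\frac{r_i}i\ge\frac n{f(n)}.$$

The rank of a fixed item among the first $n$, divided by $n+1$, is a martingale in the filtration of the relative ranks (compare [1, Lemma 2.1]). Hence $Q_n/(n+1)$ is a nonnegative submartingale. Its mean is
$$\sum_{i\le n}\frac{r_i(r_i+1)}{2i(i+1)}\le\sum_{i\ge1}\Big(\frac1{f(i)}+\frac1i\Big)^2<\infty.$$
It therefore converges almost surely, and $\bar R_n=Q_n/L_n=O(f(n))$. ∎
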